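# Blind Null Space Learning under Noise and Fading: Optimal Learning Time and Capacity to Within a Constant Gap per Antenna

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies a MIMO Secondary User (SU) that must protect a Primary User (PU) while observing only a noisy bit, which indicates whether its interference went up or down. Let the SU have $n$ antennas and the PU have $r$. Let $\sigma$ be the measurement noise relative to the permitted interference. We show that the problem is governed by one time constant,
$$\tau=nr(1+r\sigma^2).$$
We present an algorithm that carries data while it learns, respects the interference constraint from its first transmission, and needs no assumption on the singular values of the channel. It reaches leakage $\eta$ in $O(\tau\log(n/\eta))$ cycles. For $r\le n/2$, every scheme needs $\Omega(\tau\log(1/\eta))$ cycles.

Under Gauss–Markov fading with innovation variance $\nu^2$, we determine the capacity of the blind secondary link to within a constant per transmit antenna. The constant does not depend on $n$, $r$, $\sigma$, $\nu$, the power $P$, or the SU's direct channel. Up to this gap, blindness has the same effect as lowering the power from $P$ to $\min\{P,1/(\nu^2\tau)\}$.

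## I. Introduction

An underlay cognitive radio with more antennas than the primary receiver can transmit at high power in the null space of the interference channel. Zhang and Liang [2] optimized the SU's signal when this channel is known. The PU has no reason to help estimate it, so later work sought blind methods. Zhang, Gao and Liang [3] used channel reciprocity. Zhang [4] let a single-antenna SU probe the PU and observe its reaction. Noam and Goldsmith [5] extended probing to MIMO channels by implementing the cyclic Jacobi technique blindly.

In [1], Noam and Goldsmith showed that one bit per transmission cycle is enough. Their analysis assumes exact comparisons and a constant channel. Up to a line-search error, it guarantees a contraction factor of $1-2^{-(n-1)(n-2)/2}$ per sweep of $n(n-1)/2$ rotations, and quadratic convergence near the limit. A separate mechanism is assumed to protect the PU during learning. They left measurement noise, time variation and quantization as open theoretical problems.

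Manolakos, Noam and Goldsmith [6] proposed a tracking version and evaluated it by simulation. Xu and Zhang [7] applied a cutting plane method to exact comparisons and proved a bound of $O(n^3/\epsilon^2)$ cycles for accuracy $\epsilon$. Related methods for binary feedback appear in [8], [9], and Banister and Zeidler [10] adapted a beam using the sign of a power difference. To our knowledge, neither the optimal learning time under noise nor the rate available to a blind SU under fading has been determined.

This paper makes two contributions. The first is the One-Bit Covariance Learning Algorithm (OBCLA). We prove that it learns and tracks a near-optimal input covariance under an unknown, noisy and time-varying PU response. The second is a converse for all schemes that shows the OBCLA to be order-optimal. Its key step is that a cycle which respects the interference constraint reveals at most $2/(1+r\sigma^2)$ nats about the channel. Together these give the learning time (Theorem 5) and the approximate capacity (Theorem 6).

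The form of our update comes from evolution strategies. Adding good samples to a covariance and subtracting bad ones is the active adaptation of Jastrebski and Arnold [11]; see also [12], and [13] for an idealized analysis on quadratics. Lower bounds for adaptive quadratic measurements in other models appear in [14], [15].

## II. The Noisy One-Bit Learning Problem

Throughout, $n\ge2$, $1\le r\le n$, and logarithms are natural. For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ is the Frobenius norm. For random variables, $\|\cdot\|_p$ is the $L^p$ norm.

Time is divided into transmission cycles (TCs), and two TCs form a round. During round $t$ the interference channel is $H_t\in\mathbb C^{r\times n}$, and $G_t=H_t^*H_t$. We consider two channel models.

- **(C1) Gauss–Markov fading.** $H_{t+1}=\sqrt{1-\nu^2}\,H_t+\nu Z_t$ with $\nu\in[0,1]$. The matrices $H_1,Z_1,Z_2,\dots$ are independent, with i.i.d. $\mathcal{CN}(0,1/(nr))$ entries. Each $Z_t$ is independent of everything up to the end of round $t$.
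- **(C2) Arbitrary slow variation.** $(H_t)$ is any deterministic sequence with $\|H_1\|_F\le1$ and $\|H_{t+1}-H_t\|\le\mu/\sqrt n$.

An input covariance $Q$ causes interference $J=\operatorname{tr}(G_tQ)$, measured in units of the permitted level. Fix $p\ge2$. In every TC we require
$$\|J\|_p\le1,\qquad \mathbb E\operatorname{tr}Q\le nP. \tag{1}$$
The first condition gives $\Pr(J>e)\le e^{-p}$, so $p$ sets the PU's outage probability. It also follows from the peak constraint $J\le1$, so our converses apply to that constraint too.

**Observation Constraint (OC).** Let $J,J'$ be the interference levels in the two TCs of round $t$. The SU observes $b\in\{-1,1\}$. Given $H_1,\dots,H_t$, the earlier rounds and the SU's current signals, the mean of $b$ is $\psi_t(J,J')$. The function $\psi_t$ is unknown to the SU. It may depend on $H_1,\dots,H_t$ and on the earlier rounds. For known $\sigma>0$ and $\kappa\in(0,1]$, we use the following conditions.

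- **(R1)** $\psi_t$ is nondecreasing in $J$ and nonincreasing in $J'$.
- **(R2)** $(J-J')\,\psi_t(J,J')\ge\kappa|J-J'|\min\Big\{1,\dfrac{|J-J'|}{\sigma(1+J+J')}\Big\}$.
- **(R3)** $\psi_t$ is $(1/\sigma)$-Lipschitz in each argument.

The main example is the **Gaussian reading model**. In each TC the PU forms a reading $q=f(J)+w$. The noises $w$ are i.i.d. $\mathcal N(0,\sigma^2)$, and $f$ is any function with $1/(1+J)\le f'(J)\le1$. This includes received power, $f(J)=J$, and logarithmic SINR loss, $f(J)=\log(1+J)$. For $b=\operatorname{sign}(q-q')$ we have
$$\psi=\operatorname{erf}\frac{f(J)-f(J')}{2\sigma},$$
and (R1)–(R3) hold with $\kappa=1/2$.

Two other examples are useful. Suppose $f(J)$ and $f(J')$ are quantized with step $\sigma$ and a common uniformly random offset, and ties are broken by a fair coin. Then (R1)–(R3) hold with $\kappa=1$. The exact comparisons of [1] satisfy (R1) and (R2) for every $\sigma$.

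For the converses we use the Gaussian reading model and give the SU more than the OC provides. In a **blind scheme**, the SU receives after every TC one bit, which may be any function of all readings so far and of the SU's private randomness. Each covariance is a function of the earlier bits and that randomness.

Let $F$ be any fixed matrix with $n$ columns, representing the SU's noise-whitened direct channel. As usual for cycles that contain many symbols, the rate in a TC is
$$R=\mathbb E\log\det(I+FQF^*).$$
Under (C1), the **blind capacity** $\mathsf C$ is the supremum, over blind schemes satisfying (1), of the lower limit of the time average of $R$. Our benchmark is
$$R^\star(\varepsilon)=\mathbb E\log\det\big(I+F(rG_t+\varepsilon I)^{-1}F^*\big),$$
which does not depend on $t$ under (C1).

## III. The One-Bit Covariance Learning Algorithm (OBCLA)

### A. The Update

The SU keeps a matrix $C_t\succ0$ and tests two random beams drawn from it. It removes some of the beam reported as louder and adds some of the other. It then inflates the matrix, which raises the power in every direction that the PU does not notice.

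The parameters are
$$s=\max\{\sigma,r^{-1/2}\},\quad \theta=\frac\sigma s,\quad \rho=\frac1{3p},\quad g=\frac{\kappa}{9prs},\quad \alpha=\frac{g}{25p^3n},\quad \beta=\frac{\alpha g}5 .$$
Since $\tau/2\le nr^2s^2\le\tau$, direct substitution gives
$$\frac1\beta=\frac{10125\,p^5\,nr^2s^2}{\kappa^2}\le\frac{10125\,p^5}{\kappa^2}\,\tau,\qquad \beta=5p^3n\alpha^2,\qquad n\alpha\le\frac1{18},\qquad \beta\le10^{-5}. \tag{2}$$
A last parameter $\varepsilon\in(0,1]$ limits the power.

> **Algorithm 1: The OBCLA.** Set $C_1=I/p$. In round $t$, write $C=C_t$ and do the following.
>
> 1. Draw independent $z,z'\sim\mathcal{CN}(0,I)$. Put $x=C^{1/2}z$ and $x'=C^{1/2}z'$.
> 2. Transmit with covariance $\rho(C+\theta xx^*)$ in the first TC and $\rho(C+\theta x'x'^*)$ in the second. Observe $b$.
> 3. Put $(u,v)=(z,z')$ if $b=1$, and $(u,v)=(z',z)$ otherwise. Set
> $$M=(I+\alpha uu^*)^{-1}+\alpha vv^*,\qquad \tilde C=C^{1/2}MC^{1/2}.$$
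> 4. Set $C_{t+1}=\big((1-\beta)\tilde C^{-1}+5\beta\varepsilon I\big)^{-1}$.

The term $\rho C$ carries data in every TC. There is no separate training phase or power control loop.

### B. What One Bit Reveals

Let $\mathbb E_t$ denote expectation given $H_1,\dots,H_t$ and the earlier rounds. Put
$$A=C^{1/2}G_tC^{1/2},\qquad S=\operatorname{tr}A,\qquad \Gamma=\mathbb E_t[uu^*-vv^*].$$

**Proposition 1.** Assume (R1) and (R2). Then:

- (a) $\Gamma\succeq0$, and $\Gamma y=0$ whenever $Ay=0$.
- (b) $\operatorname{tr}(\Gamma A)\ge gS^2/(1+S)$.
- (c) If (R3) also holds, then $\Gamma\preceq(2\rho/s)A$.

*Proof.* Work in an eigenbasis of $A$, with eigenvalues $\lambda_i$. Put $X=\sum_i\lambda_i|z_i|^2$ and $X'=\sum_i\lambda_i|z_i'|^2$. Then $J=\rho(S+\theta X)$, $J'=\rho(S+\theta X')$, and
$$\Gamma=\mathbb E_t[\psi_t(J,J')(zz^*-z'z'^*)].$$
The phases of the coordinates are uniform and do not affect $J$ or $J'$. Hence $\Gamma$ is diagonal, with
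$$\Gamma_{ii}=\operatorname{Cov}(\psi_t,|z_i|^2)-\operatorname{Cov}(\psi_t,|z_i'|^2).$$
Let $E,E'$ be independent unit exponentials. For nondecreasing $\varphi$,
$$\operatorname{Cov}(\varphi(E),E)=\tfrac12\mathbb E[(\varphi(E)-\varphi(E'))(E-E')]\in[0,\operatorname{Lip}\varphi].$$
Apply this conditionally on the other coordinates. It gives $\Gamma_{ii}\ge0$, with equality if $\lambda_i=0$. Under (R3) it gives $\Gamma_{ii}\le2\rho\theta\lambda_i/\sigma$. This proves (a) and (c).

For (b), assume $S>0$ and put $Y=|X-X'|$. The variables $|z_i|^2-|z_i'|^2$ are independent and symmetric, with second moment $2$ and fourth moment $24$. Thus $\mathbb E_tY^2=2\|A\|_F^2$ and $\mathbb E_tY^4\le24\|A\|_F^4$. Hölder's inequality and $\operatorname{rank}A\le r$ give
$$\mathbb E_tY\ge\frac{(\mathbb E_tY^2)^{3/2}}{(\mathbb E_tY^4)^{1/2}}\ge\frac{\|A\|_F}{\sqrt3}\ge\frac S{\sqrt{3r}}.$$
Put $W=s(1+J+J')/\rho$, so that $\mathbb E_tW\le s(1/\rho+4S)$. By (R2) and the Cauchy–Schwarz inequality,
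$$\operatorname{tr}(\Gamma A)\ge\kappa\,\mathbb E_t\frac{Y^2}{Y+W}\ge\frac{\kappa(\mathbb E_tY)^2}{\mathbb E_tY+\mathbb E_tW}\ge\frac{\kappa S^2}{3rs(1/\rho+5S)}.$$
The last step uses monotonicity in $\mathbb E_tY$ and $S/\sqrt{3r}\le sS$. Since $1/\rho\ge5$, part (b) follows. $\square$

## IV. Algorithm Convergence

Put $\varepsilon_0=4p^2\nu^2/\beta$ under (C1), and $\varepsilon_0=(16\mu/\beta)^2$ under (C2). In this section we assume $\varepsilon_0\le\varepsilon\le1$. The first theorem shows that the PU is protected at all times.

**Theorem 2.** Assume (R1) and (R2), and let $V_t=\operatorname{tr}\big((G_t+\varepsilon I/n)C_t\big)$. Then $\|V_t\|_p\le2$ for every $t$. Consequently, every TC satisfies $\|J\|_p\le1$ and $\mathbb E\operatorname{tr}Q\le n/\varepsilon$.

*Proof.* See Appendix A.

The next theorem shows that this protection does not come from keeping the power low.

**Theorem 3.** Assume (R1) and (R2), and let $t\ge t_0=1+(2/\beta)\log(p/\varepsilon)$.

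- (a) If (R3) holds, then
$$\mathbb E[C_t^{-1}\mid H_t]\preceq\frac{120}\kappa\,(rG_t+\varepsilon I).$$
Moreover, for every $F$, the rate in both TCs of round $t$ satisfies
$$R\ge\mathbb E\log\det\Big(I+\frac{\kappa}{360p}\,F(rG_t+\varepsilon I)^{-1}F^*\Big). \tag{3}$$
- (b) Suppose the channel is constant, and let $N$ have orthonormal columns with $HN=0$. Then, without (R3),
$$\mathbb E[N^*C_t^{-1}N\mid H]\preceq11\varepsilon I.$$

*Proof.* See Appendix B.

Neither theorem involves an eigenvalue gap or a condition number. In (3), the OBCLA performs like the covariance $(rG_t+\varepsilon I)^{-1}$, up to a power offset that depends only on $p$ and $\kappa$. It does so without knowing $F$.

## V. Optimality and Capacity

### A. The Information in a Transmission Cycle

Assume (C1) and the Gaussian reading model. Consider a window of $m$ consecutive TCs that starts at the beginning of a round. Let $\mathcal D$ consist of the SU's private randomness and all channels and readings before the window. Let $\mathcal Z$ collect the Gaussian matrices among $H_1,Z_1,Z_2,\dots$ that generate the channels from the start of the window onward. Then $\mathcal Z$ is independent of $\mathcal D$.

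**Proposition 4.** If a blind scheme has $\mathbb EJ^2\le1$ in every TC, then the bits $\mathbf b$ received in the window satisfy
$$I(\mathcal Z;\mathbf b\mid\mathcal D)\le\frac{2m}{1+r\sigma^2}=\frac{2m\,nr}{\tau}.$$
If $r\sigma^2\ge1$, the same bound holds for the unquantized readings.

*Proof.* The bits carry at most $m\log2$ nats, which suffices if $r\sigma^2\le1$. Otherwise let $\mathbf q$ be the readings in the window. Let $\mathcal Z^k$ collect the $k$th rows of the matrices in $\mathcal Z$, and let $\mathcal Z^{-k}$ collect the other rows. The rows are independent, so the chain rule gives
$$I(\mathcal Z;\mathbf q\mid\mathcal D)\le\sum_{k=1}^rI(\mathcal Z^k;\mathbf q\mid\mathcal Z^{-k},\mathcal D).$$

In a given TC write $J=\sum_kJ_k$, where $J_k=(HQH^*)_{kk}$. Given $\mathcal Z^{-k}$, $\mathcal D$ and the earlier readings, both $Q$ and $J-J_k$ are known. Conditional mutual information is at most the mean divergence to any reference law determined by the conditioning. We use the reference $\mathcal N(f(J-J_k),\sigma^2)$. Since $f$ is $1$-Lipschitz, this TC contributes at most $\mathbb EJ_k^2/(2\sigma^2)$ to the $k$th term.

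Now multiply every $H_t$ on the left by the same unitary matrix. This changes neither the law of the channel nor the readings. Hence the law of $B=HQH^*$ is invariant under unitary conjugation, however $Q$ was chosen. For $y$ uniform on the unit sphere of $\mathbb C^r$ and fixed $B\succeq0$,
$$\mathbb E(y^*By)^2=\frac{(\operatorname{tr}B)^2+\operatorname{tr}B^2}{r(r+1)}\le\frac{2(\operatorname{tr}B)^2}{r(r+1)}.$$
Therefore $\sum_k\mathbb EJ_k^2\le2\,\mathbb EJ^2/(r+1)$. Each TC thus contributes at most $1/((r+1)\sigma^2)$ in total, and this is at most $2/(1+r\sigma^2)$. Data processing gives the claim for $\mathbf b$. $\square$

### B. Learning Time

A precoder is an $n\times(n-r)$ matrix $T$ with orthonormal columns. Its leakage is $\|HT\|_F^2$.

**Theorem 5.** Let $r<n$, let the channel be constant, and let $\eta,\delta\in(0,1)$.

- (a) Assume (R1), (R2), and either (C1) with $\nu=0$ or (C2) with $\mu=0$. Run the OBCLA with $\varepsilon=\eta\delta^2/(88n)$. Let $T$ consist of the $n-r$ leading eigenvectors of $C_{\lceil t_0\rceil}$. Then $\|HT\|_F^2\le\eta$ with probability at least $1-\delta$. Every TC has $\|J\|_p\le1$, and the number of TCs is
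$$O\Big(\frac{p^5}{\kappa^2}\,\tau\log\frac{np}{\eta\delta}\Big).$$
- (b) Assume $r\le n/2$, (C1) with $\nu=0$, and the Gaussian reading model. Suppose a blind scheme has $\mathbb EJ^2\le1$ in each of $m$ TCs, and then outputs $T$ with $\Pr(\|HT\|_F^2\le\eta)\ge1/2$. Then, whatever its transmit power,
$$m\ge\frac\tau8\log\frac1{22\eta}.$$

*Proof.* See Appendix C.

For $r\le n/2$, fixed $p$ and $\delta$, and $\eta\le1/(44n)$, the optimal learning time is therefore
$$\Theta\big(nr(1+r\sigma^2)\log(1/\eta)\big).$$
Noise costs only a constant factor while $\sigma\le r^{-1/2}$. Above that level, access to the unquantized readings would save only a constant factor over the single bit.

### C. Capacity

The following is the main result.

**Theorem 6.** Assume (C1) and the Gaussian reading model, and put
$$\varepsilon^\star=\frac1P+\min\{1,\nu^2\tau\}.$$
For all $n,r,\sigma,\nu,P$ and $F$,
$$R^\star(\varepsilon^\star)-(20+8\log p)\,n\;\le\;\mathsf C\;\le\;R^\star(\varepsilon^\star)+10\,n.$$
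The upper bound holds in every single TC. The lower bound is attained in every TC after $O(p^5\tau\log(2+pP))$ rounds, either by the OBCLA or by isotropic transmission. For any response satisfying (R1)–(R3), the lower bound holds with $20$ replaced by $17+3\log(1/\kappa)$.

*Proof.* See Appendix D.

Appendix D also shows that an SU which knows $H_t$ has capacity between $R^\star(1/P)$ and $R^\star(1/P)+2n$. Thus blindness costs only $O(n)$ nats when $P\le1/(\nu^2\tau)$. Beyond that point, additional power gains only $O(n)$ nats.

**Corollary 7.** For $F=I$ and fixed $p$,
$$\mathsf C=(n-r)\log\Big(1+\min\Big\{P,\ \frac1{\nu^2\,nr(1+r\sigma^2)}\Big\}\Big)+O(n),$$
uniformly in all other parameters.

*Proof.* The null space of $G_t$ contributes $(n-r)\log(1+1/\varepsilon^\star)$ to $R^\star(\varepsilon^\star)$. This is within $n\log2$ of the displayed term.

The other $r$ directions contribute a nonnegative amount that is at most
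$$\mathbb E\log\det(I+rHH^*)-\mathbb E\log\det(rHH^*).$$
The first term is at most $r\log2$, by Jensen's inequality. The Bartlett decomposition gives
$$\mathbb E\log\det(rHH^*)\ge\sum_{j=0}^{r-1}\Big(\log\frac{n-j}n-0.58\Big)\ge-1.58\,r.$$
These directions therefore contribute at most $3r$. $\square$

## VI. Summary and Future Research

The time constant $\tau=nr(1+r\sigma^2)$ determines both how fast a blind SU can learn the null space and how much power it can use under fading. The OBCLA attains both limits up to constants, and protects the PU throughout. This answers the questions of [1] on noise and time variation at the level of optimal order. It also covers quantization when the quantizer offset is random.

The results have limitations. Our constants are large, so they establish scaling laws and are not design values. The gap is per transmit antenna, and is less informative when $F$ has very small rank. The algorithm needs $r$, the noise level up to a constant factor, and a bound on the fading rate. The channel is assumed constant over two consecutive TCs.

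The converses concern Gauss–Markov Rayleigh fading and require $p\ge2$. A constraint on the mean interference alone permits rare strong probes, and its optimal time constant remains open. So does the case of a PU that adapts its receive filter to each probe.

## Appendix A: Proof of Theorem 2

We use two facts. First, let $Y$ be a nonnegative linear combination of unit exponentials. Minkowski's inequality gives
$$\|Y\|_p\le p\,\mathbb EY. \tag{4}$$
Second, if $X,Y\in L^p$, $p\ge2$ and $\mathbb E[Y\mid X]=0$, then Rio's inequality [16, Prop. 2.1] states that
$$\|X+Y\|_p^2\le\|X\|_p^2+(p-1)\|Y\|_p^2. \tag{5}$$

By (4), $\|V_1\|_p\le(p+1)/p\le2$. Assume $\|V_t\|_p\le2$. Write $V=V_t=S+U$, where $U=\varepsilon\operatorname{tr}(C)/n$.

*Step 1: the matrix $M$.* Put $D=\|z\|^2zz^*+\|z'\|^2z'z'^*$. Then $\mathbb ED=2(n+1)I\preceq3nI$. Since
$$(I+\alpha uu^*)^{-1}=I-\frac{\alpha uu^*}{1+\alpha\|u\|^2},$$
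we have $M\preceq I-\alpha(uu^*-vv^*)+\alpha^2D$. Hence
$$\mathbb E_tM\preceq I-\alpha\Gamma+3n\alpha^2I,\qquad -\alpha uu^*\preceq M-I\preceq\alpha vv^*. \tag{6}$$

*Step 2: inflation.* We use the inequality
$$\frac{y^2}{1+y}\ge\frac y2-\frac1{10}\qquad(y\ge0), \tag{7}$$
which is equivalent to $5y^2-4y+1\ge0$. Let $y$ be an eigenvalue of $\varepsilon\tilde C$. The corresponding eigenvalue of $(1-\beta)\varepsilon C_{t+1}$ is
$$y-\frac{5\beta y^2}{1-\beta+5\beta y}\le y-\frac{5\beta y^2}{1+y}\le\Big(1-\frac{5\beta}2\Big)y+\frac\beta2.$$
Also $(1-\beta)C_{t+1}\preceq\tilde C$. Define
$$V^+=\operatorname{tr}\big((G_t+\varepsilon I/n)C_{t+1}\big),\qquad B=C^{1/2}\Big(G_t+\big(1-\tfrac{5\beta}2\big)\tfrac\varepsilon nI\Big)C^{1/2},\qquad V'=\operatorname{tr}(BM).$$
The two preceding bounds give
$$(1-\beta)V^+\le V'+\beta/2. \tag{8}$$

*Step 3: the effect of the bit.* We have $B\succeq A$ and $\operatorname{tr}B=S+(1-5\beta/2)U\le V$. Proposition 1, (7) and $\alpha g=5\beta$ give
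$$\alpha\operatorname{tr}(\Gamma B)\ge5\beta\Big(\frac S2-\frac1{10}\Big).$$
By (2), $n\alpha^2\le\beta/40$. Hence (6) yields
$$0\le\mathbb E_tV'\le(1-2.4\beta)V+\beta/2,\qquad\text{so}\qquad\|\mathbb E_tV'\|_p\le2-4.3\beta.$$

By (6), $|V'-\operatorname{tr}B|\le\alpha(z^*Bz+z'^*Bz')$. Applying (4) conditionally, we get
$$\|V'-\mathbb E_tV'\|_p\le(2p+2)\alpha\|V\|_p\le6p\alpha.$$
Since $p^3\alpha^2\le\beta/10$, inequality (5) gives
$$\|V'\|_p\le\sqrt{(2-4.3\beta)^2+3.6\beta}\le2-3.3\beta.$$
By (8), it follows that
$$(1-\beta)\|V^+\|_p\le2-2.8\beta. \tag{9}$$

*Step 4: the change of channel.* We claim that
$$\|V_{t+1}\|_p\le(1+\beta/4)\|V^+\|_p. \tag{10}$$
Write $V^+=S^++U^+$, where $S^+=\operatorname{tr}(G_tC_{t+1})$.

Under (C2), $\sqrt{V^+}$ is the Frobenius norm of $H_tC_{t+1}^{1/2}$ stacked on $\sqrt{\varepsilon/n}\,C_{t+1}^{1/2}$. Replacing $H_t$ by $H_{t+1}$ changes it by at most
$$\mu\sqrt{\operatorname{tr}(C_{t+1})/n}\le(\beta/16)\sqrt{V^+}.$$
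This proves (10).

Under (C1), put $\xi=\nu^2/\varepsilon\le\beta/(4p^2)$. Then
$$0\le V_{t+1}\le V^++\zeta+\nu^2\|Z_tC_{t+1}^{1/2}\|_F^2,\qquad \zeta=2\nu\sqrt{1-\nu^2}\,\operatorname{Re}\operatorname{tr}(H_tC_{t+1}Z_t^*).$$
Given $H_t$ and $C_{t+1}$, the variable $\zeta$ is centered Gaussian. Its variance is at most
$$\frac{2\nu^2\|H_tC_{t+1}\|_F^2}{nr}\le2\xi S^+U^+\le\frac{\xi(V^+)^2}2.$$
A centered Gaussian has $L^p$ norm at most $\sqrt p$ times its standard deviation. So (5) gives $\|V^++\zeta\|_p\le(1+p^2\xi/4)\|V^+\|_p$.

The remaining term has conditional mean $\xi U^+$. By (4), its $L^p$ norm is at most $p\xi\|V^+\|_p$. The total factor is at most $1+p^2\xi$, which proves (10).

Combining (9) and (10),
$$\|V_{t+1}\|_p\le\frac{(1+\beta/4)(2-2.8\beta)}{1-\beta}\le2,$$
which completes the induction.

Finally, $J=\rho(S+\theta X)$, so (4) gives $\|J\|_p\le2\rho(1+p)\le1$. Also $\mathbb E\operatorname{tr}Q\le2\rho\,\mathbb E\operatorname{tr}C\le4\rho n/\varepsilon\le n/\varepsilon$. $\square$

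## Appendix B: Proof of Theorem 3

We start from the identity
$$M^{-1}=2I-M+(I-M)M^{-1}(I-M).$$
With $D$ as in Appendix A, we have
$$2I-M\preceq I+\alpha(uu^*-vv^*),\qquad M^{-1}\preceq(1+\alpha\|u\|^2)I,\qquad (I-M)^2\preceq2\alpha^2D.$$
The last bound uses $(X-Y)^2\preceq2X^2+2Y^2$ for Hermitian $X,Y$. Gaussian moments give
$$\mathbb E\big[(1+\alpha\|z\|^2+\alpha\|z'\|^2)D\big]=2(n+1)\big(1+2\alpha(n+1)\big)I.$$
Since $n\alpha\le1/18$, we obtain $\mathbb E_tM^{-1}\preceq(1+7n\alpha^2)I+\alpha\Gamma$. As $7n\alpha^2\le\beta/2$, step 4 of the algorithm gives
$$\mathbb E_tC_{t+1}^{-1}\preceq\Big(1-\frac\beta2\Big)C_t^{-1}+\alpha\,C_t^{-1/2}\Gamma C_t^{-1/2}+5\beta\varepsilon I. \tag{11}$$
Future innovations are independent of round $t$. Hence (11) remains valid when we also condition on the whole channel trajectory $\mathbf H$.

For (b), note that $AC_t^{-1/2}N=0$. By Proposition 1(a), the middle term of (11) vanishes after multiplication by $N^*$ and $N$. Iterating gives
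$$\mathbb E[N^*C_t^{-1}N\mid H]\preceq\big(pe^{-\beta(t-1)/2}+10\varepsilon\big)I\preceq11\varepsilon I.$$

For (a), Proposition 1(c) bounds the middle term of (11) by $(2\alpha\rho/s)G_t=(30\beta/\kappa)\,rG_t$. Put $\pi_k=(\beta/2)(1-\beta/2)^{k-1}$ for $k\ge1$. Iterating, for $t\ge t_0$,
$$\mathbb E[C_t^{-1}\mid\mathbf H]\preceq11\varepsilon I+\frac{60}\kappa\sum_{k=1}^{t-1}\pi_k\,rG_{t-k}. \tag{12}$$
The weights satisfy $\sum\pi_k=1$, $\sum k\pi_k=2/\beta$ and $\sum k^2\pi_k\le8/\beta^2$.

Under (C1), the channel process is reversible, so
$$\mathbb E[G_{t-k}\mid H_t]=(1-\nu^2)^kG_t+\frac{1-(1-\nu^2)^k}{n}\,I\preceq G_t+\frac{k\nu^2}nI.$$
The sum in (12) then has conditional mean at most $rG_t+(2\nu^2/\beta)I\preceq rG_t+\varepsilon I/8$.

Under (C2), $G_{t-k}\preceq2G_t+2k^2\mu^2I/n$. The sum is then at most $2rG_t+\varepsilon I/16$. In both cases the first claim of (a) follows.

For $X\succ0$,
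$$\log\det(I+FX^{-1}F^*)=\int_0^1\operatorname{tr}\big[F(X+yF^*F)^{-1}F^*\big]\,dy.$$
Matrix inversion is operator convex and decreasing, so this function of $X$ is convex and decreasing. Since $Q\succeq\rho C_t$, Jensen's inequality given $H_t$ proves (3). $\square$

## Appendix C: Proof of Theorem 5

(a) Let $t=\lceil t_0\rceil$. Choose $N$ with $n-r$ orthonormal columns in the null space of $H$, and put $\Psi=\operatorname{tr}(N^*C_t^{-1}N)$. By the Courant–Fischer theorem, the $(n-r)$th largest eigenvalue of $C_t$ is at least $1/\Psi$. Hence $TT^*\preceq\Psi C_t$ and $\|HT\|_F^2\le\Psi S$.

Theorems 2 and 3(b) give $\mathbb ES\le2$ and $\mathbb E\Psi\le11n\varepsilon$. By Markov's inequality, with probability at least $1-\delta$ we have both $S\le4/\delta$ and $\Psi\le22n\varepsilon/\delta$. The product of these bounds is $\eta$. The number of TCs follows from (2).

(b) We may assume $\eta<1/22$. Put $d=r(n-r)\ge nr/2$. For fixed $T$, the variable $nr\|HT\|_F^2$ is a sum of $d$ independent unit exponentials. Hence
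$$\Pr(\|HT\|_F^2\le\eta)\le\frac{(nr\eta)^d}{d!}\le(2e\eta)^d.$$
Let $\mathcal D$ be the SU's private randomness. Compare the joint law of $(H,\mathbf b,\mathcal D)$ with the law in which $H$ is independent of $(\mathbf b,\mathcal D)$. The success event has probability at least $1/2$ under the first law, and at most $(2e\eta)^d$ under the second. Data processing gives
$$I(H;\mathbf b\mid\mathcal D)\ge\frac d2\log\frac1{2e\eta}-\log2\ge\frac{nr}4\log\frac1{8e\eta},$$
where we used $nr\ge2$. Proposition 4 bounds the left side by $2m\,nr/\tau$. Since $8e<22$, the claim follows. $\square$

## Appendix D: Proof of Theorem 6

Put $\varepsilon_1=\min\{1,\nu^2\tau\}$ and $K=(rG_t+\varepsilon^\star I)^{-1}$.

*Achievability.* Put $\Lambda=40500\,p^7/\kappa^2$. By (2), $\varepsilon_0\le\Lambda\nu^2\tau$. Let $\varepsilon=\max\{1/P,\varepsilon_0\}$.

If $\varepsilon\le1$, run the OBCLA. Theorem 2 gives (1). We have $\varepsilon\le\Lambda\varepsilon^\star$, so $(rG_t+\varepsilon I)^{-1}\succeq K/\Lambda$. For $t\ge t_0$, (3) gives
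$$R\ge\mathbb E\log\det(I+cFKF^*),\qquad c=\frac{\kappa}{360p\Lambda}. \tag{13}$$

If $\varepsilon>1$, use $Q=\min\{P,1\}I/p$, which satisfies (1) by (4). Either $P<1$, in which case $\varepsilon^\star\ge1/P$, or $P\ge1$ and $\varepsilon_0>1$, in which case $\varepsilon^\star\ge1/\Lambda$. In both cases $Q\succeq K/(p\Lambda)$, so (13) holds again.

The right side of (13) is at least $R^\star(\varepsilon^\star)-n\log(1/c)$, and
$$\log(1/c)\le17+8\log p+3\log(1/\kappa).$$
Taking $\kappa=1/2$ gives the stated lower bound.

*Converse.* Fix a TC in round $t$, with covariance $Q$. We first show that
$$\mathbb E\log\det(I+\varepsilon_1Q)\le8n. \tag{14}$$

Let $L=\lceil\tau\rceil\le3\tau/2$. Take the window that starts at round $\max\{1,t-L+1\}$ and ends just before the chosen TC. It has at most $2L$ TCs, so Proposition 4 gives
$$I(\mathcal Z;\mathbf b\mid\mathcal D)\le6nr.$$
The covariance $Q$ is a function of $(\mathbf b,\mathcal D)$.

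Given $\mathcal D$, the entries of $H_t$ are independent complex Gaussians with variance $\omega/(nr)$. Here $\omega=1$ if $t\le L$, and $\omega=1-(1-\nu^2)^L$ otherwise. In both cases $\omega\ge\varepsilon_1/2$. For every fixed $Q_0\succeq0$, the Gaussian integral gives
$$\mathbb E\big[e^{-nr\operatorname{tr}(H_tQ_0H_t^*)}\,\big|\,\mathcal D\big]\le\det(I+\omega Q_0)^{-r}.$$
Equality holds for zero means, and nonzero means only decrease the integral.

The Donsker–Varadhan inequality states that
$$\mathbb E_{\mathsf P}\varphi\le\mathrm{KL}(\mathsf P\|\mathsf P_0)+\log\mathbb E_{\mathsf P_0}e^\varphi.$$
Apply it with $\mathsf P$ the law of $\mathcal Z$ given $(\mathbf b,\mathcal D)$, with $\mathsf P_0$ its prior law, and with $\varphi=-nr\operatorname{tr}(H_tQH_t^*)$. Averaging over $(\mathbf b,\mathcal D)$ gives
$$-nr\,\mathbb EJ\le6nr-r\,\mathbb E\log\det(I+\omega Q).$$
Since $\mathbb EJ\le1$, we get $\mathbb E\log\det(I+\omega Q)\le7n$. Replacing $\omega$ by $\varepsilon_1\le2\omega$ adds at most $n\log2$. This proves (14).

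Next, put $X=I+K^{-1/2}QK^{-1/2}$ and $Y=K^{1/2}F^*FK^{1/2}$. Then $Q\preceq K^{1/2}XK^{1/2}$ and $X\succeq I$, so
$$\det(I+FQF^*)\le\det X\,\det(X^{-1}+Y)\le\det X\,\det(I+FKF^*). \tag{15}$$
By concavity of $\log\det$,
$$\log\det X=\log\det\Big(I+\varepsilon_1Q+Q^{1/2}\big(rG_t+\tfrac1PI\big)Q^{1/2}\Big)\le\log\det(I+\varepsilon_1Q)+rJ+\frac{\operatorname{tr}Q}P.$$
By (1) and (14), the mean of the right side is at most $8n+r+n\le10n$. With (15), this gives $R\le R^\star(\varepsilon^\star)+10n$.

Finally, suppose the SU knows $H_t$. The same computation with $\varepsilon_1=0$ does not need (14), and gives $R\le R^\star(1/P)+2n$. The covariance $Q=(rG_t+I/P)^{-1}$ satisfies (1) and attains $R^\star(1/P)$. $\square$
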